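\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\nr}{\mathrm{r}}
\newcommand{\nb}{\mathrm{b}}
\newcommand{\np}{\mathrm{p}}
\newcommand{\nw}{\mathrm{w}}

\begin{document}
\title[Index of higher powers]{Green-Lazarsfeld index of higher powers of square-free monomial ideals}
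\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which powers of a square-free monomial ideal $I$ are linearly presented. In degree $3$, we show that if $I^2$ is not linearly presented, then no higher power is, whereas from the sixth power on every eventually constant pattern occurs. A special case of our construction proves a conjecture of Conca. In arbitrary degree, we determine all functions of the form $k\mapsto\ind(I^k)$: they are the constant function $1$ and the eventually constant functions whose first value exceeds $1$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $S$ be a standard graded polynomial ring over a field $\KK$, and let $I\neq0$ be an ideal generated in degree $d$. The \textit{Green-Lazarsfeld index} of $I$ is
\[\ind(I)=\inf\{i\colon\ \beta_{i,j}(I)\neq0\text{ for some }j>d+i\}.\]
Thus $\ind(I)>1$ means that $I$ is linearly presented, and $\ind(I)=\infty$ means that $I$ has a linear resolution. Our subject is the function $k\mapsto\ind(I^k)$ for square-free monomial ideals, and in particular the set
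\[\LL(I)=\{k\geq1\colon\ \ind(I^k)>1\}.\]

For the edge ideal of a graph, the index was computed by Eisenbud, Green, Hulek and Popescu \cite{EGHP}. Bigdeli, Herzog and Zaare-Nahandi \cite{BHZ} proved that $\LL(I)$ contains every $k$ if the graph is gap-free, and is empty otherwise. In the gap-free case, the recent preprints \cite{Du,Ha} show that $\ind(I^k)=\infty$ for large $k$. Degree $3$ is different: Sturmfels \cite{St} found a cubic square-free ideal with a linear resolution whose square is not linearly presented. Farrokhi, Sadegh and Yazdan Pour settled the first two powers in this degree.

\begin{theorem*}[{\cite[Theorems 2.2 and 3.3, Proposition 2.4]{FSY}}]\label{old}
There are explicit finite families $\mathscr{C}$ and $\mathscr{D}$ such that the following hold for the edge ideal $I$ of any $3$-uniform clutter $\C$.
\begin{itemize}
\item[\rm(a)] $\ind(I)>1$ if and only if $\bar\C$ is $\mathscr{C}$-free. Otherwise $\LL(I)=\varnothing$.
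\item[\rm(b)] If $\ind(I)>1$, then $\ind(I^2)>1$ if and only if $\C$ is $\mathscr{D}$-free.
\end{itemize}
\end{theorem*}

Dao and Eisenbud \cite{DE} gave another proof of the characterization in (a). Ficarra and Moradi \cite{FM} determined the degrees in which a linear resolution of a square-free ideal forces linear powers. As for higher powers, Conca \cite{Co} constructed, for each $K\geq 2$, a non-square-free ideal of degree $K+1$ whose first nonlinear power is the $K$-th. He also proposed a cubic square-free family and conjectured that it behaves in the same way. We know of no earlier proof of this conjecture.

Our first result treats all powers in degree $3$.

\begin{theorem*}\label{mainA}
If $I$ is a square-free monomial ideal generated in degree $3$, then $\LL(I)$ is finite or cofinite, and $\LL(I)\subseteq\{1\}$ unless $\{1,2\}\subseteq\LL(I)$.

Conversely, let $A$ be either $\{1,\ldots,r\}$ with $r\geq0$, or any finite or cofinite set of positive integers containing $1,\ldots,5$. Then there is a square-free monomial ideal $I$ generated in degree $3$ such that $I^k$ has linear quotients for $k\in A$ and is not linearly presented for $k\notin A$.
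\end{theorem*}

The first part upgrades Theorem~\ref{old}(b) from the square to ``some power $k\geq2$'' (Corollary~\ref{somepower}). The second part contains Conca's conjecture (Corollary~\ref{conca}), and it shows that no finite list of forbidden subclutters can handle all powers at once (Corollary~\ref{nolist}). The theorem leaves one point undecided: whether a cubic square-free ideal can lose linear presentation at the power $3$, $4$ or $5$ and recover it later.

When the degree is not fixed, we obtain a complete answer for all values of the index.

\begin{theorem*}\label{mainB}
A function $\varphi\colon\{1,2,\ldots\}\to\{1,2,\ldots,\infty\}$ has the form $\varphi(k)=\ind(I^k)$ for an equigenerated square-free monomial ideal $I$ if and only if $\varphi$ is eventually constant and either $\varphi(1)>1$ or $\varphi\equiv1$. If such a $\varphi$ takes only the values $1$ and $\infty$, then $I$ can be chosen in any degree $d\geq14$.
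\end{theorem*}

Both theorems hold over every field. Realization theorems of this kind are known for depth \cite{HNTT}, and for regularity in rings other than polynomial rings \cite{HNT}. As in \cite{HNTT}, we combine examples by taking products in disjoint variables. In Section~\ref{cubic}, the device of adding all square-free cubics to a colored graph is Conca's. The idea of a gap between the two perfect matchings of an even cycle, which any further factor closes, comes from the work of Laso\'n and Micha{\l}ek on very ample polytopes \cite{LM}.

\section{Preliminaries}
All ideals below are monomial and generated in a single degree. We write $\G(I)$ for the set of minimal monomial generators of $I$. An \textit{interval} is a set of consecutive integers, possibly empty.

\subsection{Linear presentation}
Two elements of $\G(I)$ are \textit{adjacent} if their least common multiple has degree one more than theirs. Let $G_I^{u,v}$ be the resulting graph on the generators dividing $\lcm(u,v)$. Then $\ind(I)>1$ if and only if any $u,v\in\G(I)$ are joined by a path in $G_I^{u,v}$ (see \cite{BHZ,DE}).

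An ideal with linear quotients has a linear resolution. Powers of polymatroidal ideals have linear quotients \cite[Section 12.6]{HH}.

\subsection{Restrictions and products}
For a monomial $m$, let $I_{\leq m}$ be generated by the elements of $\G(I)$ dividing $m$. Its minimal resolution is a subcomplex of that of $I$ \cite[Lemma 4.4]{HHZ}, so
\begin{equation}\label{restrict}
\ind(I_{\leq m})\geq\ind(I).
\end{equation}
If $I$ and $J$ involve disjoint sets of variables, then $IJ$ is minimally resolved by the tensor product of their minimal resolutions. Hence
\begin{equation}\label{product}
\ind((IJ)^k)=\min\{\ind(I^k),\ind(J^k)\}.
\end{equation}

\subsection{Stable ideals}
A \textit{chain} is an ordered list of variables $t_0\succ t_1\succ\cdots$. Its \textit{prime of level $c$} is $(t_0,\ldots,t_c)$. Sorting shows that a monomial of degree $j$ in the chain lies in a product of $j$ such primes if and only if
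\begin{itemize}
\item[(H)] for each $r\geq1$, its degree in $t_r,t_{r+1},\ldots$ is at most the number of factors of level at least $r$.
\end{itemize}

Let $T$ be a union of disjoint chains, and let $Y$ be the set of remaining variables. We call $J$ \textit{stable} if all its generators have the same degree in each chain, and $tw/t'\in J$ whenever $w\in\G(J)$, $t'\mid w$ and $t\succ t'$. Products of stable ideals are stable. For a monomial $M$ in $T$, let $J_M\subseteq\KK[Y]$ be generated by the monomials $g$ with $Mg\in\G(J)$. The next lemma is a variant of the Eliahou--Kervaire decomposition \cite{EK}.

\begin{lemma}\label{stable}
If $J$ is stable, then $\ind(J)=\min\{\ind(J_M)\colon J_M\neq0\}$. In particular, $J$ has a linear resolution if $Y=\varnothing$.
\end{lemma}
\begin{proof}
Each $MJ_M$ is a restriction of $J$, so \eqref{restrict} gives one inequality.

For the other, order the monomials $M$ lexicographically with respect to a total order extending $\succ$. Let $J_{>M}$ and $J_{\geq M}$ be generated by the $M'J_{M'}$ with $M'>M$ and $M'\geq M$, respectively. Let $E$ be the set of variables $t$ such that $t\succ t'$ for some $t'\mid M$.

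Take monomials $g\in J_M$ and $\nu\in\KK[T]$. If a variable of $E$ divides $\nu$, then $M\nu g\in J_{>M}$ by stability. Conversely, suppose that $M'\mid M\nu$ with $M'>M$ and $J_{M'}\neq0$. The first variable in which $M'$ and $M$ differ divides $\nu$. It lies in $E$, because $M$ and $M'$ have the same degree in its chain.

Thus $J_{\geq M}/J_{>M}$ is a shift of $J_M\otimes_\KK\KK[T]/(E)$, whose resolution is linear for as many steps as that of $J_M$. The long exact sequences of $\Tor$ finish the proof.
\end{proof}

\section{Restrictions on the index of powers}
We begin with the necessary conditions. The first follows from the standard Rees algebra argument of \cite{CHT,Ko}.

\begin{proposition}\label{constant}
The function $k\mapsto\ind(I^k)$ is eventually constant.
\end{proposition}
\begin{proof}
Let $I$ be generated in degree $d$. For each $i$, the sum $\bigoplus_k\Tor_i^S(I^k,\KK)$ is a Koszul homology module of the Rees algebra. It is therefore finitely generated over a polynomial ring with one variable for each element of $\G(I)$. These variables raise $k$ by $1$ and the internal degree by $d$, so $\bigoplus_k\Tor_i^S(I^k,\KK)_{>dk+i}$ is a finitely generated submodule. Its $k$-th component is either zero for all large $k$ or nonzero for all large $k$. Only finitely many $i$ occur.
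\end{proof}

The following result is known in degree $2$ \cite{BHZ} and in degree $3$ \cite{FSY}.

\begin{theorem}\label{first}
Let $I$ be square-free, of any degree. If $\ind(I)=1$, then $\ind(I^k)=1$ for all $k$.
\end{theorem}
\begin{proof}
Choose $u,v$ not joined in $G_I^{u,v}$, with $L=\lcm(u,v)$ of least degree. Let $\mathcal{U}$ be the component of $u$, and let $\mathcal{V}$ be the set of the other vertices. By minimality, $\lcm(a,b)=L$ for all $a\in\mathcal{U}$ and $b\in\mathcal{V}$. Also $\deg(L/b)\geq2$.

A generator of $I^k$ dividing $u^{k-1}L$ is a product of $k$ elements of $\mathcal{U}\cup\mathcal{V}$. If a factor $b$ lies in $\mathcal{V}$, then it uses up the variables of $L/u$, so the product is $u^{k-1}b$. If all factors lie in $\mathcal{U}$, then for every $b\in\mathcal{V}$ the variables of $L/b$ have exponent $k$ in the product. They have exponent $k-1$ in $u^{k-1}b$. So generators of the two kinds are neither equal nor adjacent, and $u^k$ is not joined to $u^{k-1}v$.
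\end{proof}

In degree $3$ the square behaves like the first power. By Theorem~\ref{mainB}, this fails in large degree.

\begin{theorem}\label{second}
Let $I$ be square-free and generated in degree $3$. If $\ind(I^2)=1$, then $\ind(I^k)=1$ for all $k\geq2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{first} we may assume that $\ind(I)>1$. Choose $u,v$ in different components of $G=G_{I^2}^{u,v}$, and put $L=\lcm(u,v)$.

\textit{Step 1.} Let $g_1g_2$ and $h_1h_2$ lie in different components of $G$, with $g_i,h_l\in\G(I)$. As in \cite[Corollary 3.2]{FSY}, no $g_ih_l$ divides $L$. Indeed, suppose that $g_1h_1\mid L$. Multiplying a path in $G_I^{g_2,h_1}$ by $g_1$, and a path in $G_I^{g_1,h_2}$ by $h_1$, would join the two vertices.

So each $g_i$ shares with each $h_l$ a variable of exponent one in $L$. These four variables are distinct. Since the two vertices are neither equal nor adjacent, their greatest common divisor is the product of the four. In particular $\deg L=8$, and every vertex of $G$ is $L/e$ with $\deg e=2$. We have proved the following.
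\begin{itemize}
\item[$(*)$] If $L/e$ and $L/e'$ lie in different components, then $e$ and $e'$ are coprime, and $L/ee'$ is a product of four variables of exponent one in $L$. In any factorization of $L/e'$, each factor consists of one variable of $e$ and two of these four; likewise for $L/e$. Factorizations of $L/e$ and of $L/e'$ split the four variables into pairs in different ways.
\end{itemize}

\textit{Step 2. One of $u,v$ is an isolated vertex.} Suppose not. Let $K_u$ be the set of variables dividing some $e$ with $L/e$ in the component of $u$, and define $K_v$ likewise. These sets are disjoint.

The component of $u$ contains vertices $U_1=L/\alpha\alpha_2$ and $U_2=L/\alpha\alpha_1$ with $\alpha_1\neq\alpha_2$. Similarly, that of $v$ contains $V_1=L/\beta\beta_2$ and $V_2=L/\beta\beta_1$. Then $L=\alpha\alpha_1\alpha_2\beta\beta_1\beta_2mm'$ for some variables $m,m'$, and $L$ is square-free by $(*)$.

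Fix factorizations of these four vertices. By $(*)$, each $U_i$ has a factor divisible by $\beta_1\beta_2$, and each $V_l$ has a factor $h_l=\alpha_1\alpha_2\gamma_l$. There are three ways to split $\{\alpha_i,\beta_l,m,m'\}$ into pairs, according to the partner of $m$. The way used by $U_i$ does not depend on $l$, the way used by $V_l$ does not depend on $i$, and the two differ. So either $U_1,U_2$ use the same way or $V_1,V_2$ do; say $U_1,U_2$. Then they have a common factor: $U_i=g\cdot f\alpha_i$ with $g,f\alpha_1,f\alpha_2\in\G(I)$.

Since $g$ meets $h_1$, we have $\lcm(g,h_1)=g\alpha_1\alpha_2$. As $\ind(I)>1$, the generator $g$ has a neighbor dividing this monomial, say $g\alpha_1/\delta$ with $\delta\mid g$. Multiplying by $f\alpha_2$ shows that $L/\alpha\delta$ is a vertex in the component of $u$, so $\delta\in K_u$. By $(*)$, each $h_l$ contains $\alpha$ or $\delta$, whence $\gamma_1=\gamma_2=\delta$.

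Thus $V_1,V_2$ have the common factor $\alpha_1\alpha_2\delta$. The argument of the last paragraph, with the roles exchanged, shows that a variable of this factor lies in $K_v$. But all three lie in $K_u$, a contradiction.

\textit{Step 3.} Say $u=u_1u_2$ is isolated, and let $j\geq1$. It suffices to show that $uu_1^j$ is isolated among the generators of $I^{j+2}$ dividing $Lu_1^j=\lcm(uu_1^j,vu_1^j)$.

Suppose that $w$ is a neighbor. Then $w\mid uu_1^jz$ for a variable $z$ of $L/u$ with $z\mid w$, and $z\nmid u$ by $(*)$. Write $w$ as a product of $j+2$ generators of $I$, and let $h=zxx'$ be the one containing $z$. We find $h'\in\G(I)$ with $hh'\mid uz$. Then $hh'$ is a neighbor of $u$ in $G$, which is a contradiction.

If $xx'\mid u_1$, take $h'=u_2$. If $xx'\mid u_2$, take $h'=u_1$. Otherwise we may assume that $x\mid u_1$, $x\nmid u_2$ and $x'\nmid u_1$. Then $x$ has exponent at most $j+1$ in $w$, so some factor $h'$ of $w$ avoids $x$. The variables of $u_1$ occur at most once in $hh'$, and the other variables occur in $w$ no more often than in $uz$. Hence $hh'\mid uz$.
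\end{proof}

Together with Theorem~\ref{old}, this gives the following.

\begin{corollary}\label{somepower}
Let $I$ be the edge ideal of a $3$-uniform clutter $\C$. The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\bar\C$ is $\mathscr{C}$-free and $\C$ is $\mathscr{D}$-free;
\item[\rm(b)] $\ind(I^k)>1$ for some $k\geq2$.
\end{itemize}
\end{corollary}

\section{Index of the higher powers of cubic square-free monomial ideals}\label{cubic}
Let $\Gamma$ be a graph on a set $Z$ of variables, with edges colored red, blue, purple or white. Write $z_e$ for the product of the ends of an edge $e$. Let $\Sq^3(Z)$ be the ideal generated by all square-free cubics in $Z$, and put
\[I_\Gamma=\Sq^3(Z)+x_0(z_e\colon e\in E(\Gamma))+x_1(z_e\colon e\text{ red or purple})+x_2(z_e\colon e\text{ blue or purple}).\]
We need two lemmas.

\begin{lemma}\label{quotients}
Fix $j$. For a monomial $\mu$ in $Z$ and $n\geq0$, let $E(\mu,n)$ be the set of $b$ such that $\mu x_0^nx_1^cx_2^b\in\G(I_\Gamma^j)$ for some $c$. If every $E(\mu,n)$ is an interval, then $I_\Gamma^j$ has linear quotients.
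\end{lemma}
\begin{proof}
Order the generators by increasing degree $a$ in $x_0,x_1,x_2$. For $a=0$, use an order of linear quotients of $\Sq^3(Z)^j$. For each $a\geq1$, order first by the $Z$-part in any way, then by decreasing exponent of $x_0$, and then by decreasing exponent of $x_1$.

Let $w$ have $a\geq1$, and let $w'$ precede it. We need a variable dividing $w'/\gcd(w,w')$ whose product with $w$ is a multiple of an earlier generator.

If the $Z$-parts differ, then some $z\in Z$ has larger exponent in $w'$ than in $w$. So $z$ is missing from one of the $j$ factors of $w$. If that factor is $x_iz_e$, replace it by $zz_e$. If it is a cubic $g$ in $Z$, take a factor $x_iz_e$ and a variable $z'\mid g$ outside $e$, and replace the two factors by $gz/z'$ and $z'z_e$. In both cases $zw/x_i$ is an earlier generator.

Now let the $Z$-parts agree. If $w'$ has larger exponent of $x_0$, then $x_0w/x_1$ or $x_0w/x_2$ is an earlier generator. Otherwise $w'$ has larger exponent of $x_1$, and $x_1w/x_2$ is an earlier generator by hypothesis.
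\end{proof}

For a multiset $F$ of edges, let $\deg F\in\mathbb{Z}^Z$ be its vector of degrees. We also write $\deg e$ for a single edge.

\begin{lemma}\label{exchange}
Let $D^+,D^-$ be disjoint multisets of edges of the same size, and let $1\leq h\leq\infty$. Let $\sigma\neq\sigma'$ be integer vectors with entries in $[0,h]$ such that $\deg D^-+\sigma=\deg D^++\sigma'$. Then there are $e\in D^+$ and $e'\in D^-$ such that $\sigma-\deg e+\deg e'$ has entries in $[0,h]$.
\end{lemma}
\begin{proof}
At each vertex, pair off as many edges of $D^+$ with edges of $D^-$ as possible. This splits $D^+\cup D^-$ into alternating walks, at least one of which is open. If a walk ends at $y$ with an edge of $D^+$, then $\sigma_y>\sigma'_y\geq0$. If it ends there with an edge of $D^-$, then $\sigma_y<h$.

Suppose that the lemma fails. Then, for $yy'\in D^+$ and $y'y''\in D^-$, the inequality $\sigma_y>0$ implies $\sigma_{y''}=h$. Propagating this along a walk shows that no open walk has ends of both kinds. As $|D^+|=|D^-|$, there is a walk with both ends in $D^+$ and a walk with both ends in $D^-$.

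The same propagation shows that $\sigma>0$ at both ends of the last edge $e$ of the first walk. Its contrapositive shows that $\sigma<h$ at both ends of the last edge $e'$ of the second. These two edges have the required property.
\end{proof}

We now describe the graphs. In the cycle on $\mathbb{Z}/2k$, call $\{i-1,i\}$ and $\{1-i,-i\}$ the \textit{$i$-th pair} of edges, for $1\leq i\leq k$. One edge of this pair, denoted by $s_i$, lies in the perfect matching $\{0,1\},\{2,3\},\ldots$. The other, denoted by $t_i$, lies in the complementary perfect matching.
\begin{itemize}
\item The \textit{plain block} $P_k$, for $k\geq2$, is this cycle with all $s_i$ red and all $t_i$ blue.
\item The \textit{ladder} $L_k$, for $k\geq6$, is this cycle together with the purple \textit{rungs} $\{i,-i\}$ for $1\leq i\leq k-1$. Put $m=\lfloor k/2\rfloor+1$. In $m$ of the pairs, $s_i$ is red and $t_i$ is blue. In $m-2$ pairs, including the first and the last, both edges are purple. If $k$ is odd, both edges of the remaining pair are white.
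\end{itemize}

\begin{theorem}\label{ladder}
Let $2\leq K\leq\infty$, and let $\B$ be a finite set of integers $k$ with $6\leq k<K$, nonempty if $K=\infty$. Take as disjoint blocks the ladders $L_k$ for $k\in\B$ and, if $K<\infty$, the plain block $P_K$. Form $\Gamma$ by joining any two vertices in different blocks by a purple \textup{cross edge}. Then $I_\Gamma^j$ is not linearly presented if $j\in\B$ or $j\geq K$, and it has linear quotients for all other $j$.
\end{theorem}
\begin{proof}
Every generator of $I_\Gamma^j$ has degree at least $2j$ in $Z$.

Let $j=k\in\B$. Let $\mu$ be the product of the vertices of $L_k$, and let $n\in\{0,1\}$ be the number of its white pairs. Deleting the ends of a rung leaves two components of odd order. So the only perfect matchings of $L_k$ are $\{s_i\}$ and $\{t_i\}$. Hence the only generators dividing $\mu x_0^nx_1^mx_2^m$ are
\[\mu x_0^nx_1^mx_2^{m-2}\qquad\text{and}\qquad\mu x_0^nx_1^{m-2}x_2^m,\]
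and they are not adjacent.

If $j\geq K$, let $\mu$ be $z_{s_1}^{j-K}$ times the product of the vertices of $P_K$. The only generators dividing $\mu x_1^jx_2^K$ are $\mu x_1^j$ and $\mu x_1^{j-K}x_2^K$, which again are not adjacent.

Now let $j<K$, and suppose that some $E(\mu,n)$ is not an interval. By Lemma~\ref{quotients}, it is enough to show that $j\in\B$.

\textit{Step 1. An extremal pair.} Write $\deg\mu=3j-a$ and $h=j-a$, and identify $\mu$ with its exponent vector. A monomial of degree $3h$ in $Z$ lies in $\Sq^3(Z)^h$ exactly when its exponents are at most $h$. Accordingly, call a multiset $F$ of $a$ edges \textit{feasible} if $\sigma_F=\mu-\deg F$ has entries in $[0,h]$.

Let $\nr(F),\nb(F),\np(F),\nw(F)$ count the edges of each color. Call a feasible $F$ \textit{admissible} if $\nw(F)\leq n$. Then $E(\mu,n)$ is the union, over all admissible $F$, of the intervals $[\lo(F),\hi(F)]\cap[0,a-n]$, where
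\[\lo(F)=\nb(F)+\nw(F)-n,\qquad\hi(F)=\nb(F)+\np(F).\]

Let $\theta\notin E(\mu,n)$ lie between two elements of this set. Every admissible $F$ is either \textit{low}, meaning $\hi(F)<\theta$, or \textit{high}, meaning $\lo(F)>\theta$, and both types occur. Changing the color of one edge changes $\lo$ and $\hi$ by at most $1$, so it preserves the type among admissible multisets. Replacing edges by purple ones does not increase $\nw$ or $\lo$ and does not decrease $\hi$. If the result is feasible, it is therefore admissible and of the same type.

Choose a low $F$ and a high $F'$ such that $\delta=F'-F\in\mathbb{Z}^{E(\Gamma)}$ has least $\ell_1$-norm. Subject to this, let $F$ and $F'$ together contain as few \textit{cycle edges} $s_i,t_i$ as possible. Write $F=F_0+D^-$ and $F'=F_0+D^+$, with $D^-$ and $D^+$ disjoint.

Call two edges \textit{flippable} if they are $s_i,t_i$ in a ladder $L_k$ with $1<i<k$, or if one is a cycle edge and the other has no vertex in its block. To \textit{flip} them is to replace them by two rungs or two cross edges with the same total degrees. The extremal choice has two consequences.
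\begin{itemize}
\item[(A)] Neither $D^-$ nor $D^+$ contains two flippable edges.
\item[(B)] For $e\in D^+$ and $e'\in D^-$, the multiset $F+e-e'$ is not feasible. Nor can it be made feasible by replacing some cross edges of $D^--e'$ by equally many cross edges.
\end{itemize}
For (A), a flip would not increase the norm of $\delta$, and it would lower the number of cycle edges.

For (B), suppose that $F_1$ is such a feasible multiset. If it is admissible, then it is low and closer to $F'$, a contradiction. Otherwise $e$ is white, $e'$ is not, and $\nw(F)=n\geq\nw(F')$. So $D^-$ contains a white edge $g\neq e$. Each block has at most one white pair, so $e$ and $g$ are flippable. Flip them in $F_1$. The result arises from $F$ by replacing some edges of $D^-$, including $g$, by rungs and cross edges. It is low, is no farther from $F'$, and has fewer cycle edges than $F$. This is again a contradiction.

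\textit{Step 2. Reduction to one block.} By (B) and Lemma~\ref{exchange}, we have $\sigma_F=\sigma_{F'}$. Hence $\deg D^-=\deg D^+$.

Since $F$ and $F'$ have different types, neither $D^-$ nor $D^+$ consists of purple edges only. So $D^-$ contains a cycle edge, and by (A) all its edges meet the vertex set $V$ of the block of that edge. More than half of the total degree of $D^-$ then lies in $V$. The same reasoning applies to $D^+$, necessarily with the same $V$.

It follows that $D^-$ and $D^+$ have equally many cross edges. Let $\tau$ and $\tau'$ be the degree vectors of these cross edges on $V$.

If $\tau\neq\tau'$, apply Lemma~\ref{exchange} with $h=\infty$ to the edges of $D^\pm$ inside $V$. It gives $e,e'$ with $\tau-\deg e+\deg e'\geq0$. Redistributing the ends in $V$ of the cross edges of $D^-$ according to this vector contradicts (B). If $\tau=\tau'\neq0$, replacing the cross edges of $D^-$ by those of $D^+$ brings $F$ closer to $F'$.

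Therefore $\delta$ is supported on a single block. If this block were $P_K$, then $\delta$ would be a nonzero multiple of $\sum(t_i-s_i)$, which forces $j\geq a\geq K$. So the block is a ladder $L_k$.

\textit{Step 3. Determination of $\delta$.} Compare the degree equations at the vertices $i$ and $-i$, and use those at $0$ and $k$. With $y_i=\delta(t_i)$ and $q=y_1$, they say exactly that
\begin{equation}\label{kernel}
y_k=q,\qquad\delta(s_i)=y_i-2q,\qquad\delta(\{i,-i\})=2q-y_i-y_{i+1}.
\end{equation}
By (A), each $y_i$ lies between $0$ and $2q$. Since $\nw(F),\nw(F')\leq n$, the inequality $\lo(F')\geq\hi(F)+2$ gives
\begin{equation}\label{gap}
\nb(F')-\nb(F)\geq\np(F)+2,\qquad\nr(F)-\nr(F')\geq\np(F')+2.
\end{equation}
In particular $q\geq1$.

Suppose that $q\geq2$. Define $\delta_1$ by \eqref{kernel}, with $1$ in place of $q$, and with $\lfloor y_i/q\rfloor$ or $\lceil y_i/q\rceil$ in place of $y_i$ according as $i$ is even or odd. Each coordinate of $\delta_1$ differs from that of $\delta/q$ by less than $1$, so it lies between $0$ and the coordinate of $\delta$. Hence $F+\delta_1$ and $F'-\delta_1$ are feasible. Together they have at most $2n$ white edges, so one of them is admissible. It forms a closer pair with $F$ or with $F'$, a contradiction. Thus $q=1$.

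Adding the two inequalities in \eqref{gap} now gives
\[2m\geq\np(F)+\np(F')+4=2(m-2)+\sum_i|\delta(\{i,-i\})|+2\np(F_0)+4.\]
So $\delta$ vanishes on the rungs, and $F_0$ has no purple edge. Equality holds throughout, so $\hi(F)+1=\theta=\lo(F')-1$. By \eqref{kernel}, we get $D^-=\{s_1,\ldots,s_k\}$ and $D^+=\{t_1,\ldots,t_k\}$. Moreover:
\begin{itemize}
\item[(C)] No feasible multiset obtained by replacing edges by purple ones can raise $\hi(F)$ or lower $\lo(F')$, since its interval would contain $\theta$.
\end{itemize}

\textit{Step 4. We have $F_0=\varnothing$ and $h=0$.} Suppose that $g\in F_0$. Then $g$ is a cycle edge that is not purple. If $g$ lies in another block, flip it with a blue $t_i$ in $F'$. If $g=s_i$, flip it with $t_i$ in $F'$. Either flip lowers $\lo(F')$. If $g=t_i$, flipping it with $s_i$ in $F$ raises $\hi(F)$. All three cases contradict (C).

Suppose that $h\geq1$. The vector $\sigma=\sigma_F$ has sum $3h$, so at most three of its entries equal $h$. Choose $y$ with $\sigma_y>0$.

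If $y\notin V$, take a blue edge $y'y''\in D^+$ with $\sigma_{y''}<h$. Replacing it in $F'$ by the cross edge $yy'$ contradicts (C).

If $y\in V$, walk around the cycle from $y$ in double steps, each consisting of an edge of $D^+$ followed by an edge of $D^-$. This visits $k\geq6$ vertices. The first double step that arrives at a vertex with $\sigma<h$ starts at a vertex with $\sigma>0$. This contradicts (B).

Hence $j=a=k\in\B$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
The first part follows from Proposition~\ref{constant} and Theorems~\ref{first} and~\ref{second}. For the converse, take $(x_1x_2x_3,x_4x_5x_6)$ if $A=\varnothing$, and take $(x_1x_2x_3)$ if $A$ contains every positive integer. In all other cases the complement of $A$ has the form $\B\cup\{j\colon j\geq K\}$, with $\B$ and $K$ as in Theorem~\ref{ladder}.
\end{proof}

The case $\B=\varnothing$ proves the conjecture in \cite[Hint 5.2]{Co}.

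\begin{corollary}\label{conca}
For $K\geq2$, let
\begin{align*}
J={}&x_1(z_1z_2,z_3z_4,\ldots,z_{2K-1}z_{2K})+x_2(z_2z_3,z_4z_5,\ldots,z_{2K}z_1)\\
&+\Sq^3(z_1,\ldots,z_{2K}).
\end{align*}
Then $J^j$ has a linear resolution for $j<K$, and it is not linearly presented for $j\geq K$.
\end{corollary}
\begin{proof}
The ideal $J^j$ is the restriction of $I_{P_K}^j$ to the variables other than $x_0$. So \eqref{restrict} gives the first claim. The two generators exhibited for $j\geq K$ in the proof of Theorem~\ref{ladder} do not involve $x_0$, which gives the second.
\end{proof}

\begin{corollary}\label{nolist}
There is no finite family $\mathscr{F}$ such that a $3$-uniform clutter is $\mathscr{F}$-free if and only if all powers of its edge ideal are linearly presented.
\end{corollary}
\begin{proof}
Each member of such a family would have a power that is not linearly presented. Take $K$ larger than all these exponents. The clutter of Corollary~\ref{conca} would contain a member of $\mathscr{F}$ as an induced subclutter, contradicting \eqref{restrict}.
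\end{proof}

\section{Index of powers in arbitrary degree}
In this section we prove Theorem~\ref{mainB}. The first lemma turns products of several ideals into powers of one.

\begin{lemma}\label{select}
Let $G_1,\ldots,G_r\subseteq N$ be ideals generated in the same degree. Suppose that $N^{m_*}\prod_gG_g^{m_g}$ has a linear resolution whenever $m_*>0$. With new variables $a_g,b_g$, put
\[I=\sum_ga_gb_gG_g+\sum_{g<h}a_gb_hN.\]
Then $\ind(I^j)$ is the minimum of $\ind(\prod_gG_g^{m_g})$ over $\sum_gm_g=j$.
\end{lemma}
\begin{proof}
The ideal $I^j$ is stable for the chains $a_1\succ\cdots\succ a_r$ and $b_r\succ\cdots\succ b_1$. Let $M=a_{g_1}\cdots a_{g_j}b_{h_1}\cdots b_{h_j}$, with both index sequences nondecreasing. Then $(I^j)_M$ is a sum of products of the $G_g$ and $N$, one for each way of splitting $M$ into pairs $a_gb_h$ with $g\leq h$.

If such a splitting exists, then the pairs $a_{g_i}b_{h_i}$ form one. Every splitting contains the pair $a_gb_g$ at least
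\[\max\bigl(0,\ \#\{i\colon h_i\leq g\}-\#\{i\colon g_i<g\}\bigr)\]
times, and the sorted splitting attains this bound for all $g$. So $(I^j)_M$ is the single product belonging to the sorted splitting. The monomial $M=\prod_g(a_gb_g)^{m_g}$ gives $\prod_gG_g^{m_g}$. Now apply Lemma~\ref{stable}.
\end{proof}

Fix $p\geq1$, and let $C=\prod_{i=0}^p(y_i,y_i')$. Let $A_0$ be generated by the elements of $\G(C)$ that are divisible by $y_0'$, other than $\prod y_i'$. Let $A_1$ be generated by those divisible by $y_0$, other than $\prod y_i$.

\begin{lemma}\label{cube}
All products $A_0^qC^r$ and $A_1^qC^r$ have linear resolutions. The ideal $(A_0+A_1)C^r$ has index $p$ if $r=0$, and it has a linear resolution if $r\geq1$.
\end{lemma}
\begin{proof}
The ideals $A_0$ and $C$ are stable for the chains $y_0'\succ y_0$ and $y_i\succ y_i'$ ($i\geq1$). With Lemma~\ref{stable} and symmetry, this gives the first claim.

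The ideal $J=(A_0+A_1)C^r$ is generated by all elements of $\G(C^{r+1})$ except $w=\prod y_i^{r+1}$ and $w'=\prod(y_i')^{r+1}$. Indeed, from any other generator one can split off a generator of $C$ containing both a primed and an unprimed variable. So $C^{r+1}/J=Q\oplus Q'$, where $Q$ is generated by $w$ and has annihilator $(y_0',\ldots,y_p')$, and symmetrically for $Q'$.

The kernel of $C^{r+1}\to Q$ is stable for the chains $y_i'\succ y_i$, so it has a linear resolution. Hence $\Tor_i(C^{r+1},\KK)\to\Tor_i(Q,\KK)$ is onto for all $i$, and likewise for $Q'$. The nonlinear part of $\Tor_{i-1}(J,\KK)$ is the cokernel of
\[\Tor_i(C^{r+1},\KK)\longrightarrow\Tor_i(Q,\KK)\oplus\Tor_i(Q',\KK).\]
The two summands have no multidegree in common, unless $r=0$ and $i=p+1$. In that case both summands and the source are one-dimensional, so the cokernel is nonzero.
\end{proof}

\begin{proposition}\label{block}
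Let $p\geq1$, and let $\B$ be a nonempty finite set of integers that are at least $2$. There are square-free monomial ideals $I$ and $I'$, generated in degree $p+10$, such that
\[\ind(I^j)=\begin{cases}p,&j\in\B,\\ \infty,&j\notin\B,\end{cases}\qquad
\ind((I')^j)=\begin{cases}p,&j\geq\min\B,\\ \infty,&j<\min\B.\end{cases}\]
\end{proposition}
\begin{proof}
\textit{Step 1. The construction.} Take an arc $e_0$. For each $k\in\B$, add a directed path of $k-1$ arcs from the head of $e_0$ to its tail, with new interior vertices. The lengths of the directed cycles of the resulting digraph are the elements of $\B$.

Color the vertices properly with three colors, and number the vertices of each color $1,2,\ldots$. For each color, take a chain $t_0\succ t_1\succ\cdots$ whose last index is the number of vertices of that color.

For an arc $e$, define $\Lambda_e(1)$ as a product of three primes, one from each chain. In the chain of the head of $e$, the level is the number of the head. In the chain of the tail, it is the number of the tail minus one. In the third chain it is $0$. Define $\Lambda_e(0)$ by exchanging head and tail.

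Take four more chains, each with two variables. For $\xi,\eta\in\{0,1\}$, let $\Theta(\xi,\eta)$ be the product of their primes of levels $\xi,1-\xi,\eta,1-\eta$. Fix $c\in\G(C)$, and put
\begin{align*}
G_e&=c\sum_{f\leq\xi+\eta\leq f+1}\Lambda_e(f)\,\Theta(\xi,\eta)\qquad(e\neq e_0),\\
G_{e_0}&=\sum_{f,s}\Lambda_{e_0}(f)\,\Theta(1-s,1-s)\,W_{f+s},\qquad(W_0,W_1,W_2)=(A_0,C,A_1),
\end{align*}
where all summation indices lie in $\{0,1\}$. Let $N$ be the product of $C$ and the largest primes of the seven chains. These ideals are square-free, stable and generated in degree $p+8$, and $G_e\subseteq N$ for all $e$.

We claim that $\Pi=N^{m_*}\prod_eG_e^{m_e}$ has a linear resolution, unless $m_*=0$ and $(m_e)$ is the indicator vector of a directed cycle. In the latter case we claim that $\ind(\Pi)=p$.

Granting this, Lemma~\ref{select} applied to the $G_e$ gives $I$. Adding to the list a principal ideal generated by an element of $\G(N)$ gives $I'$.

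\textit{Step 2. The ideals $\Pi_M$.} By Lemma~\ref{stable}, it suffices to study $\Pi_M$ for the monomials $M$ in the seven chains. Put $m=m_{e_0}$ and $n=\sum_{e\neq e_0}m_e$.

Choose a summand in each factor of $\Pi$. From now on let $f_e$, $s$, $\xi$, $\eta$ denote the totals of the corresponding indices. Write $f_0=f_{e_0}$ and $|f|=\sum_{e\neq e_0}f_e$. The possible totals are exactly the integers with
\begin{equation}\label{totals}
0\leq f_e\leq m_e,\quad0\leq s\leq m,\quad0\leq\xi,\eta\leq n,\quad|f|\leq\xi+\eta\leq|f|+n.
\end{equation}
Let $\partial f(v)$ be the inflow minus the outflow of $f$ at a vertex $v$. Condition (H) for $M$ takes the form
\begin{equation}\label{hall}
\partial f(v)\geq c_v\ \text{ for all }v,\qquad c_1\leq\xi-s\leq c_2,\qquad c_3\leq\eta-s\leq c_4,
\end{equation}
with constants depending only on $M$ and the exponents in $\Pi$.

For given totals, put $\sigma=f_0+s$. Among the products of the $W_i$ that occur, the following one contains all the others:
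\[U(\sigma)=A_0^{m-\sigma}C^{\sigma}\ \ (\sigma\leq m),\qquad U(\sigma)=A_1^{\sigma-m}C^{2m-\sigma}\ \ (\sigma\geq m).\]
Let $\Sigma$ be the set of values of $f_0+s$ on the solutions of \eqref{totals} and \eqref{hall}. Then
\[\Pi_M=c^nC^{m_*}\sum_{\sigma\in\Sigma}U(\sigma).\]
The ideals $U(\sigma)$ increase up to $\sigma=m$ and then decrease. By Lemma~\ref{cube}, a nonzero $\Pi_M$ therefore has a linear resolution, unless $\Sigma$ omits $m$ and has elements on both sides of $m$.

\textit{Step 3. The exceptional case.} Suppose that this happens. Call $f$ a \textit{flow} if $0\leq f_e\leq m_e$ and $\partial f(v)\geq c_v$ for all $e$ and $v$.

We use the flow decomposition theorem \cite[Theorem 3.5]{AMO}. The difference $f'-f$ of two flows is a sum of signed paths and cycles, which we call \textit{pieces}. Their entries are $0,\pm1$ and agree in sign with $f'-f$. Each path runs from a vertex where $\partial(f'-f)<0$ to one where $\partial(f'-f)>0$. So adding any set of pieces to $f$ gives a flow.

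It follows that the values of $f_0$ on the flows with $|f|$ below a given bound form an interval. Indeed, let $f,f'$ be two such flows with $f_0'-f_0=r>0$, and let $0<i<r$. Among the $r$ pieces through $e_0$, add to $f$ the $i$ that increase $|f|$ least. Also add all pieces avoiding $e_0$ that decrease $|f|$. This changes $|f|$ by at most $\frac ir(|f'|-|f|)$. The same holds for the flows with $|f|$ above a given bound.

The values of $s$ for which $\xi,\eta\in[0,n]$ can be chosen as in \eqref{hall} form an interval. For such $s$, the sum $\xi+\eta$ ranges over an interval $[l(s),u(s)]$. Here $l$ and $u$ are nondecreasing, and $l(s+1)\leq l(s)+2$. A flow $f$ is compatible with $s$ exactly when
\[l(s)-n\leq|f|\leq u(s).\]
If $l(s)\leq n$, only the upper bound matters. If $l(s)>n$, only the lower bound does.

Let $R_s$ be the set of values $f_0$ of the flows compatible with $s$. These sets are intervals. They increase with $s$ while $l(s)\leq n$, and they decrease afterwards. So each of the two ranges of $s$ contributes an interval to $\Sigma$. Since $\Sigma$ is not an interval, there is an $s$ with $l(s)\leq n<l(s+1)$ such that $R_s$ and $R_{s+1}$ are nonempty and disjoint.

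Disjointness forces $u(s)<n$. As $u(s)\geq l(s)\geq l(s+1)-2$, we get $u(s)=n-1$ and $l(s+1)=n+1$. Thus $R_s$ comes from the flows with $|f|<n$, and $R_{s+1}$ from those with $|f|>0$. Hence every flow has $|f|\in\{0,n\}$, and both values occur.

Take flows with $|f|=0$ and $|f'|=n$, and take a piece $\gamma$ of $f'-f$ with $|\gamma|>0$. Then $|\gamma|=n$. So every arc $e\neq e_0$ with $m_e>0$ has $m_e=\gamma_e=1$. By disjointness, $\gamma_0=\pm1$.

If $\gamma_0=-1$, then both ranges contribute the value $s+f_0$, and $\Sigma$ is an interval. So $\gamma_0=1$. The two ranges then contribute $s+f_0$ and $s+f_0+2$, and these must be $m-1$ and $m+1$.

If $\gamma$ were a directed path, adding only its first arc to $f$ would give a flow. That flow would put $f_0+1$ in $R_s$ or $f_0$ in $R_{s+1}$, contradicting disjointness. So $\gamma$ is a directed cycle, and
\[\Pi_M=c^n(A_0+A_1)C^{m-1+m_*}.\]
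By Lemma~\ref{cube}, this ideal has a linear resolution unless $m=1$ and $m_*=0$, in which case it has index $p$.

\textit{Step 4. The exceptional case occurs.} Let $m_*=0$, and let $(m_e)$ be the indicator vector of a directed cycle. Choose summands with totals $f=0$, $s=0$, $\xi=n-1$ and $\eta=0$. Let $M$ be the product of the last variables of all the chain primes in these summands. Then \eqref{hall} reads
\[\partial f\geq0,\qquad\xi-s=n-1,\qquad\eta-s=0.\]
The first condition makes $f$ constant on the cycle, and by \eqref{totals} this constant equals $s$. Both $s=0$ and $s=1$ give solutions. Hence $\Sigma=\{0,2\}$, and $\Pi_M=c^n(A_0+A_1)$ has index $p$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
The conditions are necessary by Proposition~\ref{constant} and Theorem~\ref{first}. The constant functions $1$ and $\infty$ are realized by $(x_1x_2,x_3x_4)$ and $(x_1)$.

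Now let $\varphi(1)>1$, and let $\varphi$ be constant from $K\geq2$ on. By \eqref{product}, the product of the following ideals, taken in disjoint variables, realizes $\varphi$.
\begin{itemize}
\item For each finite value $p$ taken by $\varphi$ on $\{2,\ldots,K-1\}$, take the ideal $I$ of Proposition~\ref{block} with $\B=\{2\leq j<K\colon\varphi(j)=p\}$.
\item If $p=\varphi(K)$ is finite, take the ideal $I'$ of Proposition~\ref{block} with $\B=\{K\}$.
\item If $p=\varphi(1)$ is finite, take the edge ideal of the complement of the $(p+3)$-cycle. It has index $p$ by \cite[Theorem 2.1]{EGHP}. The graph is gap-free and cricket-free, so all higher powers have linear resolutions by \cite[Theorem 1.2]{Ba}.
\end{itemize}
If $\varphi$ takes only the values $1$ and $\infty$, the first item contributes degree at most $11$, and the third item is absent. For the second item we may use the cubic ideal of Corollary~\ref{conca} instead. Multiplying by new variables then gives every degree $d\geq14$.
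\end{proof}

In degree $2$ the possible sets $\LL(I)$ are known by \cite{BHZ}, and in each degree $d\geq14$ they are known by Theorem~\ref{mainB}. In the degrees between, Theorem~\ref{mainA} and multiplication by new variables realize every finite or cofinite set containing $1,\ldots,5$. What remains concerns only the smallest powers.

\begin{question}
Let $I$ be a square-free monomial ideal generated in degree $d$.
\begin{itemize}
\item[\rm(i)] If $d=3$ and $\ind(I^k)=1$ for some $k\in\{3,4,5\}$, is $\ind(I^j)=1$ for all $j\geq k$?
\item[\rm(ii)] If $d=4$, can $\LL(I)$ be any finite or cofinite set containing $1$?
\end{itemize}
\end{question}

\end{document}
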